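# On the width of regular crystals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Stembridge [13] characterized the regular crystals of simply-laced type by local axioms. Danilov, Karzanov and Koshevoy [2] took up the $B_2$-type and gave axioms and an explicit model for it; see also Tsuchioka [14]. Here we ask a global question about the same graphs: how large can a set of vertices be if no two of them are joined by a directed path?

Every level of a crystal is such a set, and there is a reason to expect the middle level to be the largest one. The hard Lefschetz theorem for a principal $sl(2)$ shows that the graph recording the action of the Chevalley generators on any weight basis of an irreducible module has this property, called the *Sperner property*. The method goes back to Stanley [12] and Proctor [11], and was formulated for weight bases by Donnelly [3]. It covers the minuscule crystals. Gaetz and Gao [4] proved the Sperner property for the weak order on permutations, whose relation to crystals is studied by Hersh and Lenart [5]. In general, however, the passage to $q=0$ deletes edges, and the Lefschetz argument no longer applies.

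We show that the Sperner property can be lost, and we determine exactly when this happens in type $B_2$. The answer depends on congruences modulo 3 and 4. Along every ray of regular weights, the largest antichain exceeds the largest level by a constant factor. We also give counterexamples in type $G_2$ and in all types $C_n$, $n\ge2$. On the positive side, all crystals of type $A_2$ are Sperner, and a weighted form of the Sperner theorem holds in every finite type. We know of no earlier treatment of these questions.

This falls short of a classification in all types. We do not decide whether all crystals are Sperner in the simply-laced types of rank at least 3, in types $B_n$ with $n\ge3$, or in type $F_4$.

Section 2 contains the definitions and the main statements. Section 3 treats arbitrary rank. In Section 4 we reduce the rank two problem to certain alternating paths and settle the $A_2$-type. These paths are computed for the $B_2$-type in Section 5, and the two main theorems are proved in Sections 6 and 7.

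## 2. Levels and antichains of regular crystals

Let $B=B(\lambda)$ be the crystal of the irreducible module of highest weight $\lambda$ over a complex semisimple Lie algebra. Its edges of color $i$ are the pairs $(v,F_iv)$, and $E_i$ is the reverse operation. The lengths of the parts of the $i$-string before and after $v$ are denoted by $\varepsilon_i(v)$ and $\varphi_i(v)$. We write $z_+=\max(z,0)$.

The *level* $B_n$ consists of the vertices at distance $n$ from the source. The last level has index $R=\langle\lambda,2\rho^\vee\rangle$. We use two standard facts:

- the sequence $|B_0|,\dots,|B_R|$ is symmetric and unimodal (restrict the module to a principal $sl(2)$);
- the Lusztig involution of $B$ reverses all edges and exchanges $B_n$ with $B_{R-n}$.

In particular, the *middle level* $B_{\lfloor R/2\rfloor}$ has the largest size.

**Definition.** An *antichain* is a set of vertices no two of which are joined by a directed path. The *width* of $B$ is the largest size of an antichain. The crystal is *Sperner* if its width equals the size of the middle level.

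For a subset $S$ of a level, let $\nabla S$ be the set of all vertices $E_iv$ with $v\in S$. Call $S$ *deficient* if $|\nabla S|<|S|$.

**Lemma 1.** *(a) If no level $B_n$ with $2n>R$ contains a deficient set, then $B$ is Sperner.*

*(b) If $B_n$ contains a deficient set and $B_{n-1}$ is a level of the largest size, then $B$ is not Sperner. The condition on $B_{n-1}$ holds whenever $2n-R\in\{1,2\}$.*

*Proof.* (a) Hall's theorem gives an injection $B_n\to B_{n-1}$ along edges for every $n>\lfloor R/2\rfloor$. The Lusztig involution then gives an injection $B_n\to B_{n+1}$ along edges for every $n<\lfloor R/2\rfloor$. Together they partition $B$ into directed paths, each meeting the middle level. An antichain meets each path at most once.

(b) If $S\subset B_n$ is deficient, then $S\cup(B_{n-1}\setminus\nabla S)$ is an antichain larger than $B_{n-1}$. Q.E.D.

For the $B_2$-type we keep the conventions of [2]:
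$$\langle\alpha_2,\alpha_1^\vee\rangle=-2,\qquad \langle\alpha_1,\alpha_2^\vee\rangle=-1,$$
and $K(H,A)$ is the crystal of highest weight $H\lambda_1+A\lambda_2$. Thus $K(1,0)$ has 4 vertices, $K(0,1)$ has 5 vertices, and $R=3H+4A$.

The main results are the following.

**Theorem 1.** *The crystal $K(H,A)$ fails to be Sperner if and only if at least one of these conditions holds:*

- (i) $H\ge5$ *and* $A\ge4$;
- (ii) $1\le H\le A$ *and* $H\equiv A \pmod 3$;
- (iii) $1\le A\le H$ *and* $H\equiv A\pmod 4$;
- (iv) $A=3$, *and* $H\ge3$ *is odd.*

**Theorem 2.** *For any $H,A\ge1$ there is $\delta>0$ such that, for all large $N$, the width of $K(NH,NA)$ is at least $1+\delta$ times the size of its middle level.*

## 3. Crystals of arbitrary rank

### 3.1. A Sperner theorem with weights

We first record what remains of the $sl(2)$ argument of [11, 12] at $q=0$. Write $2\rho^\vee=\sum_i c_i\alpha_i^\vee$, so that all $c_i>0$. Put
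$$M(v)=\max\Big(\sum_i c_i\,\varphi_i(v)(\varepsilon_i(v)+1),\ \sum_i c_i\,\varepsilon_i(v)(\varphi_i(v)+1)\Big).$$

**Theorem 3.** *In any regular crystal $B(\lambda)$ of finite type, the middle level maximizes $\sum_{v\in S}M(v)$ over all antichains $S$.*

*Proof.* Send a flow of value $c_i\varphi_i(v)(\varepsilon_i(v)+1)$ along each edge $(v,F_iv)$. The two sums in the definition of $M(v)$ are the outflow and the inflow at $v$. Their difference is
$$h(v)=\sum_i c_i(\varphi_i(v)-\varepsilon_i(v))=\langle \mathrm{wt}\,v,2\rho^\vee\rangle ,$$
which equals $R-2n$ on $B_n$.

The graph is acyclic. Hence the flow is a positive combination of directed paths such that the paths starting at $v$ have total weight $h(v)_+$, and those ending at $v$ have total weight $(-h(v))_+$. The paths containing $v$ then have total weight $M(v)$.

Each path starts where $h>0$ and ends where $h<0$, so it meets the middle level exactly once. It meets any antichain at most once. Q.E.D.

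### 3.2. The types $C_n$ and $G_2$

The weights in Theorem 3 cannot be dropped.

**Proposition 1.** *The crystal $B(\lambda_{n-1}+\lambda_n)$ of type $C_n$, $n\ge2$, and the crystal $B(\rho)$ of type $G_2$ are not Sperner.*

*Proof.* In both types the long simple root $\alpha_l$ has a single neighbor $\alpha_s$, and the highest weight in question is $\lambda_l+\lambda_s$. Consider $B(\lambda_l)\otimes B(\lambda_s)$ with Kashiwara's convention [6], in which
$$\varepsilon_i(b\otimes b')=\varepsilon_i(b)+(\varepsilon_i(b')-\varphi_i(b))_+ .$$
Let $u$ be the source of $B(\lambda_s)$. The operations $E_i$ act on $b\otimes u$ through the first factor. So all vertices $b\otimes u$ belong to the component $B(\lambda_l+\lambda_s)$.

Let $b$ be the sink of $B(\lambda_l)$, of weight $-\lambda_l$, and let $a=E_lb$. Both vertices are extremal. The only edge entering $b$ has color $l$, the only edge entering $a$ has color $s$, and $\varphi_s(a)=0$. Put
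$$v=b\otimes u=F_l(a\otimes u),\qquad v'=a\otimes F_su=F_s(a\otimes u).$$
By the formula for $\varepsilon_i$, each of $v,v'$ has just one entering edge. Hence $\{v,v'\}$ is deficient. The index $j$ of its level satisfies
$$2j-R=\langle\lambda_l-\lambda_s,2\rho^\vee\rangle .$$

In type $C_n$ this number is 1, and Lemma 1(b) applies.

In type $G_2$ it is 4 and $R=16$, so $j=10$. The level sizes of $B(\rho)$ are the coefficients of $\prod_{\alpha>0}(1+z^{\mathrm{ht}\,\alpha})$, namely
$$1,2,2,3,4,5,6,6,6,6,6,5,4,3,2,2,1.$$
Thus $B_9$ has the largest size, and Lemma 1(b) applies again. Q.E.D.

## 4. Zigzags in crystals of rank two

By [6], $B(\lambda)$ may be identified with the subset
$$\{v\in B(\infty):\ \varepsilon_i^*(v)\le\langle\lambda,\alpha_i^\vee\rangle\ \text{ for all } i\},$$
and this identification commutes with all $E_i$. So deficiency can be studied in $B(\infty)$, independently of $\lambda$. From now on the rank is two.

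**Definition.** Let $v_0\in B(\infty)$ satisfy $\varepsilon_1(v_0)=0$. Put $v_{j+1}=F_1E_2v_j$ as long as $\varepsilon_2(v_j)>0$. The resulting set $Z=\{v_0,\dots,v_m\}$ is called a *zigzag*, and each passage from $v_j$ to $v_{j+1}$ is called a *step*.

The process stops, because each step lowers the coefficient of $\alpha_2$ in $-\mathrm{wt}$. The reverse process $F_2E_1$ stops for the analogous reason. Thus the zigzags partition each level of $B(\infty)$.

**Lemma 2.** *We have $|\nabla Z|=|Z|-1$ for every zigzag $Z$, and the sets $\nabla Z$ are pairwise disjoint. A level of $B(\lambda)$ contains a deficient set if and only if it contains a whole zigzag.*

*Proof.* We have $E_1v_{j+1}=E_2v_j$, while $E_1v_0$ and $E_2v_m$ are undefined. So
$$\nabla Z=\{E_2v_0,\dots,E_2v_{m-1}\}.$$
A vertex $u$ lies in $\nabla Z$ exactly when $F_2u\in Z$. This proves the first two assertions, and shows that zigzags are deficient.

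Suppose that a subset $S$ of a level contains no whole zigzag. In each zigzag meeting $S$, choose a vertex $v_k\notin S$. Send $v_j$ to $E_2v_j$ for $j<k$, and to $E_1v_j$ for $j>k$. This gives an injection $S\to\nabla S$. Q.E.D.

**Proposition 2.** *Every regular crystal $B(\lambda)$ of $A_2$-type is Sperner.*

*Proof.* We use the Lusztig data for the word $(1,2,1)$; see [8, 1]. They identify $B(\infty)$ with the set of triples $(a,b,c)\in\mathbb Z_+^3$. Such a triple lies in level $a+2b+c$, and
$$\varepsilon_1=a,\quad \varepsilon_2=b+(c-a)_+,\quad \varepsilon_1^*=b+(a-c)_+,\quad \varepsilon_2^*=c .$$
The operation $F_1$ increases $a$ by one. The operation $E_2$ gives $(a,b,c-1)$ if $c>a$, and $(a+1,b-1,c)$ otherwise.

Therefore the zigzag starting at $(0,b,c)$ passes through $(\lceil c/2\rceil,b,\lfloor c/2\rfloor)$ and ends at $(\lceil c/2\rceil+2b,\,0,\,\lfloor c/2\rfloor)$. Suppose that it lies in $B(H\lambda_1+A\lambda_2)$. Its first vertex gives $c\le A$, and its last vertex gives $2b\le H$. So its level is $2b+c\le H+A=R/2$. Now apply Lemmas 2 and 1(a). Q.E.D.

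Propositions 1 and 2 give the following.

**Corollary.** *A simple Lie algebra of rank two has only Sperner crystals if and only if it is simply-laced.*

## 5. The Littelmann cone and zigzags of $B_2$-type

### 5.1. Coordinates

We use the polyhedral realization for the word $(1,2,1,2)$, due to Nakashima and Zelevinsky [10] and Nakashima [9]. The cone is that of Littelmann [7]. In this realization
$$B(\infty)=\{t\in\mathbb Z^4:\ t_1\ge0,\ \ 2t_2\ge t_3\ge2t_4\ge0\},$$
the level of $t$ is $t_1+t_2+t_3+t_4$, and $K(H,A)$ is the subset given by
$$t_1\le H,\qquad \max(t_2-t_1,\ t_3-t_2,\ t_4)\le A. \tag{1}$$

Put $D_1=t_1-2t_2+t_3$ and $D_2=t_2-t_3+t_4$. Then
$$\varepsilon_1=t_3-2t_4+(D_1)_+,\qquad \varepsilon_2=t_4+(D_2)_+ .$$
The two operations that make up a step act as follows.

| Operation | Condition | Effect on $t$ | Change of $(D_1,D_2)$ |
|---|---|---|---|
| $E_2$ | $D_2>0$ | $t_2\mapsto t_2-1$ | $(2,-1)$ |
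| $E_2$ | $D_2\le0$ | $t_4\mapsto t_4-1$ | $(0,-1)$ |
| $F_1$ | $D_1<0$ | $t_3\mapsto t_3+1$ | $(1,-1)$ |
| $F_1$ | $D_1\ge0$ | $t_1\mapsto t_1+1$ | $(1,0)$ |

Along a zigzag $D_1$ increases and $D_2$ decreases. So $E_2$ acts first on $t_2$ and later on $t_4$, while $F_1$ acts first on $t_3$ and later on $t_1$. The zigzag ends when $D_2\le0$ and $t_4=0$.

The vertices with $\varepsilon_1=0$ are
$$v_0=(x,\ c+s,\ 2c,\ c),\qquad 0\le x\le2s,\quad c\ge0 .$$
Denote the zigzag starting at this vertex by $Z(x,s,c)$. It begins with $(D_1,D_2)=(x-2s,s)$ and lies in level
$$n=x+s+4c .$$

### 5.2. The least crystal containing a zigzag

Let $H_0$ and $A_0$ be the maxima over a zigzag of the two left-hand sides in (1), and put
$$d=2n-3H_0-4A_0 .$$
The zigzag lies in $K(H,A)$ exactly when $H\ge H_0$ and $A\ge A_0$. In that case
$$2n-R=d-3(H-H_0)-4(A-A_0). \tag{2}$$

**Lemma 3.** *For $Z(x,s,c)$ we have $A_0=c+(s-x)_+$. Moreover:*

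*(a) If $s\le2x+1$, write $2s-x=3q+r$ with $r\in\{0,1,2\}$. Then $H_0=x+s+c-2q$.*

*(b) If $s\ge2x+2$, write $s=2x+2g+3e$ with $e\in\{0,1\}$ and an integer $g\ge0$. Then $H_0=x+(c-g)_+$.*

*Proof.* None of the four moves in the table increases $t_2-t_1$ or $t_4$. Two of them increase $t_3-t_2$:

- after a decrease of $t_2$ we have $D_2\ge0$, that is, $t_3-t_2\le t_4$;
- after an increase of $t_3$ we have $D_1\le0$, that is, $t_3-t_2\le t_2-t_1$.

So the maximum in (1) never increases, and its value at $v_0$ gives $A_0$. Since $t_1$ never decreases, $H_0$ is its final value.

(a) Here $3q\le 2s-x\le(3s+1)/2$, so $s\ge2q$. The first $q$ steps act on $t_2,t_3$ and lead to $(D_1,D_2)=(-r,\,s-2q)$.

If $s>2q$, the next $E_2$ makes $D_1\ge0$. If $s=2q$, then $x=q-r$, and $s\le2x+1$ forces $r=0$. In both cases all further steps increase $t_1$. There are $(s-2q)+c$ of them.

(b) The first $\lceil s/2\rceil=x+g+2e$ steps act on $t_2,t_3$ and lead to $(D_1,D_2)=(-g,-e)$. There remain $c$ steps, all acting on $t_4$. The first $\min(g,c)$ of them increase $t_3$, and the others increase $t_1$. Q.E.D.

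Substituting these values in the definition of $d$ gives three kinds of zigzags.

**(Z1)** In case (a) with $\tau=x-s\ge0$,
$$H_0=A_0+4q+2r+3\tau,\qquad d=A_0-2r-3\tau .$$

**(Z2)** In case (a) with $\tau=s-x\ge0$,
$$H_0=A_0+4(q-\tau)+2r,\qquad d=A_0-2r-2\tau .$$
The condition $s\le2x+1$ reads $3\tau\le3q+r+1$. Hence $H_0\ge A_0$ here too.

**(Z3)** In case (b) with $c\ge g$,
$$A_0=H_0+3(g+e),\qquad d=H_0-2x-6e .$$

In the remaining case, (b) with $c<g$, we get $d=4(c-g)-x-6e<0$. By (2), such a zigzag never lies in a level with $2n>R$.

## 6. Proof of Theorem 1

### 6.1. Necessity

Let $K(H,A)$ fail to be Sperner. By Lemmas 1 and 2, it contains a zigzag with $2n>R$. Put $\Delta_H=H-H_0\ge0$ and $\Delta_A=A-A_0\ge0$. By (2),
$$d\ge1+3\Delta_H+4\Delta_A .$$

Suppose that the zigzag is of kind (Z3). Then $A_0\ge H_0\ge d$. If $\Delta_H=\Delta_A=0$, we get (ii). Otherwise $H\ge5$ and $A\ge4$, which is (i).

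Suppose that it is of kind (Z1) or (Z2). Put
$$p=(A_0-d)+3\Delta_H+4\Delta_A .$$
Then $H_0\ge A_0\ge1+p$, and $p$ is a nonnegative integer different from 1.

- If $p=0$, then $r=\tau=\Delta_H=\Delta_A=0$, and we get (iii).
- If $p=2$, then $\Delta_H=\Delta_A=0$, $H\ge A\ge3$, and $H-A$ is even. For $A=3$ we get (iv). For $A\ge4$ we get (i), unless $H=A=4$, which falls under (iii).
- If $p\ge3$ and $\Delta_A=0$, then $H\ge A\ge4$. Again we get (i) or $H=A=4$.
- If $\Delta_A\ge1$, then $H_0\ge A_0\ge5$, and we get (i).

### 6.2. Sufficiency

By Lemmas 1(b) and 2, it is enough to find a zigzag in $K(H,A)$ with $2n-R\in\{1,2\}$. Lemma 3 supplies three families.

**Family I.** Let $A_0=H_0+3g$ with $g\ge0$, and let $0\le k\le H_0$. The zigzag
$$Z(k,\ 2k+2g,\ H_0-k+g)$$
has these values of $H_0,A_0$, and $d=H_0-2k$.

**Family II.** Let $H_0=A_0+4i+2r$ with $i\ge0$ and $r\in\{0,1\}$, and let $0\le k\le A_0$. The zigzag
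$$Z(k+3i+r,\ 2k+3i+r,\ A_0-k)$$
has these values of $H_0,A_0$, and $d=A_0-2r-2k$.

**Family III.** Let $H_0=A_0+4i+3$ with $i\ge0$. The zigzag $Z(3i+2,\ 3i+1,\ A_0)$ has these values of $H_0,A_0$, and $d=A_0-3$.

The last column of the following table is computed by (2).

| Case | Bound | Family | $(H_0,A_0)$ | $2n-R$ |
|---|---|---|---|---|
| $A\ge H$, $A-H\equiv0\pmod3$ | $H\ge1$ | I | $(H,A)$ | $H-2k$ |
| $A\ge H$, $A-H\equiv1\pmod3$ | $H\ge5$ | I | $(H,A-1)$ | $H-4-2k$ |
| $A\ge H$, $A-H\equiv2\pmod3$ | $H\ge5$ | I | $(H-1,A)$ | $H-4-2k$ |
| $H\ge A$, $H-A\equiv0\pmod4$ | $A\ge1$ | II | $(H,A)$ | $A-2k$ |
| $H\ge A$, $H-A\equiv2\pmod4$ | $A\ge3$ | II | $(H,A)$ | $A-2-2k$ |
| $H\ge A$, $H-A\equiv1\pmod4$ | $A\ge4$ | II | $(H-1,A)$ | $A-3-2k$ |
| $H\ge A$, $H-A\equiv3\pmod4$ | $A\ge6$ | II | $(H-1,A)$ | $A-5-2k$ |
| $H\ge A$, $H-A\equiv3\pmod4$ | $A=4,5$ | III | $(H,A)$ | $A-3$ |

In the last row $2n-R$ equals 1 or 2. In each other row the bound lets us choose an admissible $k$ with the same effect. The rows cover all pairs satisfying one of (i)–(iv). This completes the proof of Theorem 1. Q.E.D.

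## 7. Proof of Theorem 2

A level of $K(NH,NA)$ has $O(N^3)$ vertices and contains only $O(N^2)$ zigzags. So we have to combine zigzags from a number of levels proportional to $N$. The next lemma makes this possible.

**Lemma 4.** *There is a constant $C\ge1$ with the following property. If $v\in Z(x,s,c)$ and $E_iv\in Z(x',s',c')$, then $|x-x'|\le C$ and $|c-c'|\le C$.*

*Proof.* Consider the steps leading from $v_0$ to $v=(t_1,t_2,t_3,t_4)$. Let $P$ of them increase $t_1$, and let $Q$ of them decrease $t_4$. These are the last $P$ steps and the last $Q$ steps, respectively, and
$$x=t_1-P,\qquad c=t_4+Q .$$

Just before the first increase of $t_1$ we have $0\le D_1\le2$, and if $P=0$, then $D_1(v)\le0$. Just before the first decrease of $t_4$ we have $-1\le D_2\le0$, and if $Q=0$, then $D_2(v)\ge-1$. Adding up the later changes by the table of Section 5.1, we obtain
$$(D_1(v))_+=\max(3P-2Q,\ P)+O(1),$$
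$$(-D_2(v))_+=\max(2Q-P,\ Q)+O(1),$$
with absolute constants.

The map
$$(P,Q)\mapsto\big(\max(3P-2Q,P),\ \max(2Q-P,Q)\big)$$
is linear on each of the two sectors into which the diagonal cuts the positive quadrant. It sends $(1,0),(1,1),(0,1)$ to $(3,0),(1,1),(0,2)$. So it is a bijection of the quadrant with a Lipschitz inverse.

Hence $x$ and $c$ are Lipschitz functions of $t$, up to a bounded error. The operation $E_i$ changes one coordinate of $t$ by one. Q.E.D.

By Lemma 3, $A_0(x,s,c)$ is continuous and positively homogeneous. Also $H_0(x,s,c)$ differs by a bounded amount from the continuous positively homogeneous function
$$\bar H(x,s,c)=\begin{cases}c+(5x-s)/3,& s\le2x,\\ x+(c+x-s/2)_+,& s\ge2x.\end{cases}$$

**Claim.** *There is a real point $p^*=(x^*,s^*,c^*)$ with $0<x^*<2s^*$ and $c^*>0$ such that*
$$\bar H(p^*)<H,\qquad A_0(p^*)<A,\qquad 2(x^*+s^*+4c^*)=3H+4A .$$

*Proof.* For a small $\theta>0$ put
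$$H'=(1-\theta)H,\qquad A'=(1-\theta)A,\qquad k=\tfrac12\big(\min(H',A')-\theta(3H+4A)\big)>0 .$$
If $A\ge H$, take $p^*=(k,\ 2k+2g,\ H'-k+g)$ with $g=(A'-H')/3$. If $H\ge A$, take $p^*=(k+3i,\ 2k+3i,\ A'-k)$ with $i=(H'-A')/4$. In both cases $\bar H(p^*)=H'$ and $A_0(p^*)=A'$, and the remaining conditions follow by substitution. Q.E.D.

Let $B=K(NH,NA)$, and let $n_0$ be the index of its middle level. Fix a small $\kappa>0$ and put $J=\lfloor\kappa N/(2C)\rfloor$. For $1\le j\le J$, let $S_j$ be the union of the zigzags $Z(x,s,c)$ with
$$x+s+4c=n_0+j,\qquad |x-Nx^*|\le\kappa N-Cj,\qquad |c-Nc^*|\le\kappa N-Cj .$$

All these integer triples lie within $O(\kappa N)+O(1)$ of $Np^*$. By the Claim, if $\kappa$ is small and $N$ is large, each of them defines a zigzag, and this zigzag lies in $B$. Thus $S_j\subset B_{n_0+j}$, and $S_j$ consists of at least $(\kappa N-1)^2$ zigzags.

Put $S_0=B_{n_0}$ and $S_{J+1}=\emptyset$. We have $\nabla S_{j+1}\subset S_j$ for all $j$: this is trivial for $j=0$ and follows from Lemma 4 otherwise. Consider
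$$S=\bigcup_{j=0}^{J}\,(S_j\setminus\nabla S_{j+1}).$$
Suppose that a directed path leads from a vertex $u\in B_{n_0+j}$ to a vertex of $S_{j'}$, where $j'>j\ge0$. The inclusions above give $u\in\nabla S_{j+1}$, so $u\notin S$. Hence $S$ is an antichain.

By Lemma 2, $|S_j|-|\nabla S_j|$ is the number of zigzags in $S_j$. Therefore
$$|S|=|B_{n_0}|+\sum_{j=1}^{J}\big(|S_j|-|\nabla S_j|\big)\ \ge\ |B_{n_0}|+J(\kappa N-1)^2 .$$
The last term is at least a positive constant times $N^3$, while $|B_{n_0}|=O(N^3)$ by (1). This completes the proof of Theorem 2. Q.E.D.
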